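\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\def\BP{\mathbb P}\def\BC{\mathbb C}\def\BQ{\mathbb Q}
\def\cO{\mathcal O}\def\ci{\mathcal I}
\def\av#1{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{On smooth projective varieties with too many curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the dimension bound of the Debarre--de Jong and Beheshti--Starr conjectures to curves of any degree and genus, and to smooth varieties of any codimension. On every smooth subvariety of $\BP^n$ of sufficiently large degree, the pairs of points joined by a curve of degree at most $\delta$ form a set of dimension at most $n-1$. Consequently the Fermat hypersurface carries the largest families of subvarieties of given degree. For rational curves on hypersurfaces it suffices that the degree exceed a constant times $\delta^{n/4}$, and this exponent is optimal when $4$ divides $n$.
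\end{abstract}
\maketitle

\section{Introduction}

We work over $\BC$. Varieties, and in particular curves, are reduced and irreducible. The symbol $C_n$ stands for a positive constant that depends only on $n$ and may change from one occurrence to the next. For a variety $X\subset\BP^n=\BP W$, let $\Sigma_\delta(X)\subset X\times X$ be the closure of the set of pairs of points that lie on a curve $\Gamma\subset X$ of degree at most $\delta$.

\begin{theorem}\label{main}
Let $X^m\subset\BP^n$ be a smooth variety of codimension $e\geq1$ and degree $d>C_n\delta^{e(m+1)}$.
\begin{enumerate}
\item One has $\dim\Sigma_\delta(X)\leq n-1$.
\item If $X$ is a complete intersection, or if $4e\leq n+2$, then $\dim\Sigma_\delta(X)\leq m$.
\end{enumerate}
\end{theorem}

If the Fano scheme of lines $\mathbb F(X)$ is nonempty, then $\dim\Sigma_1(X)=\dim\mathbb F(X)+2$. For lines on a hypersurface the conclusion therefore reads $\dim\mathbb F(X)\leq n-3$. That this holds for $d\geq n$ is the Beheshti--Starr conjecture for lines, and the case $d=n$ implies the Debarre--de Jong conjecture, see \cite{LT}. Theorem \ref{main} says that the bound is special neither to lines nor to hypersurfaces. No generality is assumed of $X$, and the curves may be singular.

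Both bounds are attained by Fermat hypersurfaces. Some hypothesis is needed in (2), since scrolls over curves embed in $\BP^{2m+1}$ with arbitrarily large degree and have $\dim\Sigma_1=2m-1=n-2$.

By a \emph{family} on $X$ we mean an irreducible locally closed subset $B$ of a Chow variety of $X$ whose members are subvarieties. Let $X_B\subset X$ and $\Sigma_B\subset X\times X$ be the closures of $\bigcup_{\Gamma\in B}\Gamma$ and $\bigcup_{\Gamma\in B}\Gamma\times\Gamma$. Theorem \ref{main} determines how large a family can be.

\begin{theorem}\label{fermat}
Let $X$ and $\delta$ be as in Theorem \ref{main}(2), and let $B$ be a family of subvarieties of dimension $k\geq1$ and degree $\delta$ on $X$. Then $2k\leq m$. If $2k\geq m-1$, then $\dim B\leq m-2k$. If $2k\leq m-2$, then the $m$-dimensional Fermat hypersurface of degree $d$ carries a family of dimension at least $\dim B$, whose members have degree $\delta$ and are birational to members of $B$.
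\end{theorem}

For example, among the smooth hypersurfaces of given dimension $m\geq4$ and given large degree, the Fermat hypersurface has the largest family of curves of degree $\delta$ and geometric genus $g$, for every $g$.

The case of lines might suggest that a degree linear in $\delta$ is enough in Theorem \ref{main}. This is far from true.

\begin{theorem}\label{exponent}
Let $n\geq4$.
\begin{enumerate}
\item Let $X\subset\BP^n$ be a smooth hypersurface of degree $d$, with a family $B$ of curves of degree $\delta$ and geometric genus $g$ such that $\dim\Sigma_B\geq n$. Then
$$d^2\leq C_n(\delta+g)\max\{\delta+g,\ \delta^{\lfloor n/2\rfloor-1}\}.$$
In particular $d\leq C_n\delta^{\lfloor n/2\rfloor/2}$ if the curves are rational.
\item Let $k=\lfloor n/4\rfloor$. For every integer $\tau\geq2$ there is a smooth hypersurface of degree $\tau^k$ in $\BP^n$ with a family $B$ of rational curves of degree at most $2k\tau$ such that $\dim\Sigma_B\geq n$.
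\end{enumerate}
\end{theorem}

Thus the exponent for rational curves is exact when $n\equiv0,1\pmod4$. We do not know the optimal exponent in the other cases, or in higher codimension.

The Debarre--de Jong conjecture was proved by Harris, Mazur and Pandharipande \cite{HMP} for $n\gg d$, by Beheshti \cite{Be} for $d\leq8$, and by Beheshti and Riedl \cite{BR} for $n\geq2d-4$. Landsberg and Tommasi \cite{LT} proposed to find singular points, on the cone of lines through a point, by showing that a top Chern class is nonzero. Yu \cite{Yu} recently completed a proof along these lines, settling both conjectures for lines on hypersurfaces with the sharp range of degrees. In higher codimension, Schneider \cite{Sch} bounded the degree of smooth varieties with $2m\geq n+2$ that are not of general type. The main difficulty in Theorem \ref{main} is of a different kind, since $X_B$ may be a very singular proper subvariety of a variety of general type.

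\subsection{Overview}
As in \cite{Yu}, we resolve the Gauss map of $Y=X_B$ and work with the tautological quotient bundle $Q$. In \S\ref{gauss} we show that a single number $\lambda(Z)$ controls all the Chern classes of $Q$ on an arbitrary subvariety $Z$. In \S\ref{hyp} this lets us run Yu's Chern class computation on $Z$ in place of a cone of lines. The outcome is that $\lambda(Z)$ is large whenever $X$ is a smooth hypersurface of large degree and $\dim Z$ exceeds the codimension of $Y$. In \S\ref{codim} we prove such a statement without using equations for $X$, by means of Barth's theorem.

In \S\ref{chains} we produce a subvariety on which $\lambda$ is small, swept out by chains of members of $B$. The multiplicity estimate used there goes back to Nadel \cite{Na} and Campana \cite{Ca}, see also \cite{HK}. The upper bounds are deduced in \S\ref{proofs} and the examples are built in \S\ref{examples}. In \S\ref{lines} we return to lines, and extend Yu's theorem to all smooth varieties with no restriction on the degree (Theorem \ref{linethm}).

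\section{The Gauss map of a subvariety}\label{gauss}

Let $Y\subset\BP W$ be a variety of dimension $y\geq1$. Choose a projective resolution $\nu\colon Y'\to Y$ on which the Gauss map of $Y$ is a morphism. The affine tangent spaces of $Y$ then extend to a subbundle $T$ of rank $y+1$:
$$0\to T\to W\otimes\cO_{Y'}\to Q\to0.$$
Let $H$ be the hyperplane class and its pull-backs, and let $A=c_1(Q)$. Both are base point free. A point of $Y'$ is \emph{very general} if it avoids a suitable countable union of proper closed subsets, always including the locus where $\nu$ is not an isomorphism.

For a subvariety $Z\subset Y'$ of dimension $r\geq1$ with $\deg Z:=H^r\cdot Z>0$, and a class $\gamma$ of codimension $j\leq r$, put
$$\av\gamma_Z=\frac{\gamma\cdot H^{r-j}\cdot Z}{\deg Z},\qquad\lambda(Z)=\av A_Z.$$
We use the same brackets for subvarieties of $\BP W$.

\begin{lemma}\label{concave}
For $0\leq j<r$ one has $0\leq\av{c_{j+1}(Q)}_Z\leq\lambda(Z)\av{c_j(Q)}_Z$.
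\end{lemma}

\begin{proof}
The bundle of lines $\BP(T|_Z)$ is a variety of dimension $y+r$. Let $\xi$ be the pull-back of the hyperplane class under the map $\BP(T|_Z)\to\BP W$ given by $T\subset W\otimes\cO$. Since $c(Q)=c(T)^{-1}$,
$$a_j:=c_j(Q)\cdot H^{r-j}\cdot Z=\xi^{y+j}\cdot H^{r-j}.$$
The classes $\xi$ and $H$ are nef, so $a_j\geq0$. For two ample classes the corresponding sequence is positive and log-concave by the Khovanskii--Teissier inequalities \cite[\S1.6]{La}, and so satisfies $a_{j+1}a_0\leq a_1a_j$. This inequality passes to nef classes by continuity.
\end{proof}

\begin{lemma}\label{adjunction}
The class $K_{Y'}+(y+1)H-A$ is effective. Moreover:
\begin{enumerate}
\item If a curve $\Gamma\subset Y'$ of degree $\Delta$ and geometric genus $g$ contains a very general point, then
$$A\cdot\Gamma\leq2g-2+(y+1)\Delta\leq\Delta(\Delta+y-2).$$
\item If $Z$ contains a very general point, then $\lambda(Z)\leq\deg Z+y-2$.
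\end{enumerate}
\end{lemma}

\begin{proof}
The map from $W^*\otimes\cO_{Y'}$ to the bundle of first jets of $\cO(H)$ kills $Q^*$ generically, hence everywhere. The induced map from $T^*$ is generically an isomorphism, and its determinant is a nonzero section of $K_{Y'}+(y+1)H-A$.

(1) The curve $\Gamma$ moves in a covering family with a simultaneous normalization. Cut down the base until the evaluation map is generically finite. The ramification formula then gives $K_{Y'}\cdot\Gamma\leq2g-2$, and the first inequality follows. The second holds because $\Gamma$ is birational to a plane curve of degree $\Delta$.

(2) By Bertini's theorem, the intersection of $Z$ with $r-1$ very general hyperplanes is a reduced irreducible curve of degree $\deg Z$. It contains a very general point of $Y'$, so (1) applies.
\end{proof}

\section{How to find singular points on a hypersurface}\label{hyp}

The section and the alternating sum in the next proof are those of \cite[\S\S2--3]{Yu}.

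\begin{proposition}\label{hypprop}
Let $X\subset\BP^n$ be a hypersurface of degree $d$ containing $Y$ with codimension $c$. Let $Z\subset Y'$ be a subvariety of dimension $r>c$ such that $\nu(Z)$ contains no singular point of $X$. Then
$$A^j\cdot H^{r-j}\cdot Z\geq(d-1)^j\deg Z\qquad\text{for }1\leq j\leq r-c.$$
\end{proposition}

\begin{proof}
First let $j=1$. We may assume $\deg Z>0$. The differential of an equation of $X$ vanishes on $T$, so it is a section of the bundle $Q^*\otimes\cO((d-1)H)$, which has rank $c+1$. This section has no zero on $Z$. Hence
$$\sum_{i=0}^{c+1}(-1)^i(d-1)^{c+1-i}\av{c_i(Q)}_Z=0.$$
If $\lambda(Z)<d-1$, then by Lemma \ref{concave} the absolute values of the terms are nonincreasing, and the first is strictly larger than the second. The sum would then be positive. Thus $\lambda(Z)\geq d-1$.

In general $A^{j-1}\cdot Z$ is represented by an effective cycle on $Z$ of dimension $r-j+1>c$. Apply the case $j=1$ to its components and use induction.
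\end{proof}

\section{Higher codimension}\label{codim}

In this section $X^m\subset\BP^n$ is smooth of codimension $e\geq1$ and degree $d$, and it contains $Y$ with codimension $c$.

\begin{proposition}\label{codimprop}
Let $Z\subset Y'$ be a subvariety of dimension $r$ with $\deg Z>0$. Assume one of the following:
\begin{enumerate}
\item[(a)] $r\geq c+e$;
\item[(b)] $r\geq c+1$, and either $X$ is a complete intersection or $4e\leq n+2$.
\end{enumerate}
Then $d\leq(1+C_n\lambda(Z))^e$.
\end{proposition}

Let $V=N_{X/\BP^n}(-1)$, a quotient of $W\otimes\cO_X$. Write $c_i=c_i(V)$, and define classes $h_j$ of codimension $j$ by
\begin{equation}\label{segre}
\Big(\sum_i(-1)^ic_i\Big)\Big(\sum_jh_j\Big)=1.
\end{equation}
The $c_i$ and $h_j$ are pulled back from the special Schubert classes of a Grassmannian, and $h_1=c_1$. By Pieri's formula \cite[\S14.7]{Fu}, $h_1^{i+j-l}h_l-c_ih_j$ is a nonnegative combination of Schubert classes when $l\leq j$. Let $U$ be either $X$ or a subvariety of $Y'$ of positive degree. Kleiman's transversality theorem gives
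\begin{equation}\label{pieri}
0\leq\av{c_ih_j}_U\leq\av{h_1^{i+j-l}h_l}_U\qquad(0\leq l\leq j,\ \ i+j\leq\dim U).
\end{equation}
The proposition rests on an inequality in the opposite direction.

\begin{lemma}\label{reverse}
Let $c\geq1$ and $\dim U\geq c+e$. Suppose that $h_j=\eta_jH^j$ in $H^*(X,\BQ)$ for $j\leq c$, with $\eta_j\in\BQ$ and $\kappa:=\eta_1>0$. Then
$$\kappa^{c+1}\leq e^2c^{c+e}\av{h_{c+1}}_U.$$
\end{lemma}

\begin{proof}
Consider the polynomial
$$\Big(\sum_{i=0}^e(-1)^i\av{c_i}_U\,t^i\Big)\Big(\sum_{j=0}^c\eta_jt^j\Big)=1+\sum_{k=1}^{c+e}p_kt^k.$$
For $j\leq c$ we have $\eta_j\av{c_i}_U=\av{c_ih_j}_U$. So \eqref{segre} gives
$$p_k=-\sum_{i+j=k,\ j>c}(-1)^i\av{c_ih_j}_U.$$
This sum is empty for $k\leq c$. For $k>c$ it has at most $e$ terms, and \eqref{pieri} gives $|p_k|\leq e\kappa^{k-c-1}\av{h_{c+1}}_U$.

Factor $\sum_{j\leq c}\eta_jt^j=\prod_{i=1}^c(1+z_it)$ over $\BC$. As $\sum z_i=\kappa$, there is a root $t_0$ with $|t_0|\leq c/\kappa$. Evaluating at $t_0$ we obtain
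$$1\leq\sum_{k=c+1}^{c+e}|p_k|\,(c/\kappa)^k\leq e^2c^{c+e}\kappa^{-c-1}\av{h_{c+1}}_U.$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{codimprop}]
Put $\lambda=\lambda(Z)$. The bundle $T$ lies in the pull-back of the affine tangent bundle of $X$, so there is an exact sequence of vector bundles
\begin{equation}\label{normal}
0\to K\to Q\to\nu^*V\to0,\qquad\operatorname{rank}K=c.
\end{equation}
The self-intersection formula says $c_e(N_{X/\BP^n})=dH^e$. Hence
\begin{equation}\label{self}
d=\sum_{i=0}^e\av{c_i}_U\qquad\text{if }\dim U\geq e.
\end{equation}
In case (a) with $c=0$ we have $Q=\nu^*V$, and $d\leq(1+\lambda)^e$ follows from \eqref{self} and Lemma \ref{concave}. We set this case aside.

Barth's theorem \cite[Theorem 3.2.1]{La} states that $H^{2j}(X,\BQ)=\BQ H^j$ for $2j\leq m-e$. In case (a) we have $c+e\leq r\leq m-c$, so it applies to $h_j$ for all $j\leq c$. In case (b) every $c_i$, and hence every $h_j$, is a multiple of a power of $H$. This is clear for complete intersections. If $4e\leq n+2$, it follows from Barth's theorem for $i<e$ and then from the self-intersection formula for $i=e$.

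In particular $c_1=\kappa H$ for some $\kappa\geq0$. We have $d\leq(1+\kappa)^e$. Indeed, for a complete intersection of type $(d_1,\dots,d_e)$ one has $\kappa=\sum(d_i-1)$. In the other cases $e\leq m$, and we use \eqref{self} and \eqref{pieri} with $U=X$.

It remains to prove $\kappa\leq C_n\lambda$. If $c=0$ then $\kappa=\lambda$, so assume $c\geq1$ and $\kappa>\lambda$. By \eqref{normal}, $c(K^*)=c(Q^*)\sum h_j$, and the part of codimension $c+1$ vanishes. Since $0\leq\eta_j\leq\kappa^j$, Lemma \ref{concave} gives
\begin{equation}\label{upper}
\av{h_{c+1}}_Z\leq\sum_{i=1}^{c+1}\eta_{c+1-i}\av{c_i(Q)}_Z\leq(c+1)\lambda\kappa^c.
\end{equation}
So it suffices to show $\kappa^{c+1}\leq C_n\av{h_{c+1}}_Z$. In case (a) this is Lemma \ref{reverse} with $U=Z$. For a complete intersection,
$$\av{h_{c+1}}_Z\geq\max_i(d_i-1)^{c+1}\geq(\kappa/e)^{c+1}.$$
Finally let $4e\leq n+2$. From $c+1\leq r\leq m-c$ we get $c+e\leq\frac{m-1}2+\frac{m+2}3\leq m$. Thus Lemma \ref{reverse} applies with $U=X$, and $\av{h_{c+1}}_X=\av{h_{c+1}}_Z$ because $h_{c+1}$ is a multiple of $H^{c+1}$.
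\end{proof}

\section{Chains of curves}\label{chains}

Let $B$ be a family of curves of degree $\delta$, and take $Y=X_B$. Shrinking $B$ changes neither $X_B$ nor $\Sigma_B$. So we may assume that $B$ is smooth, that the normalizations of its members are the fibers of a smooth projective morphism $\rho\colon\ci\to B$, and that evaluation lifts to a morphism $\pi\colon\ci\to Y'$. Let $\ci^\circ\subset\ci$ be the dense open set where $\pi$ is smooth. For a line bundle $L$ on $Y'$, write $L\cdot\Gamma$ for the degree of $\pi^*L$ on a fiber of $\rho$.

\begin{proposition}\label{chainprop}
Through a very general point $x\in Y'$ there is a subvariety $G\subset Y'$, of dimension $r\geq\dim\Sigma_B-y$, such that
$$L^r\cdot G\leq(r\,L\cdot\Gamma)^r$$
for every nef line bundle $L$ on $Y'$.
\end{proposition}

By a \emph{chain} of length $j$ from $z_0$ to $z_j$ we mean a sequence of points $p_1,p_1',\dots,p_j,p_j'$ of $\ci^\circ$ with $\rho(p_i)=\rho(p_i')$, $\pi(p_i)=z_{i-1}$ and $\pi(p_i')=z_i$. The subvariety $G$ is provided by the following lemma.

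\begin{lemma}\label{stable}
Through a very general point $x\in Y'$ there is a subvariety $G$, of dimension $r\geq\dim\Sigma_B-y$, such that:
\begin{enumerate}
\item if $p\in\ci^\circ$ and $\pi(p)\in G$, then $\pi$ maps the whole fiber of $\rho$ through $p$ into $G$;
\item for very general $z\in G$, the ends of the chains of length at most $r$ starting at $z$ are dense in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct smooth varieties $R$ of chains, whose start and end maps $s,t\colon R\to Y'$ are smooth. In length zero take $R=Y'$. The \emph{extensions} of $R$ are the connected components of $R\times_{Y'}\ci^\circ\times_B\ci^\circ$, where the first product is formed with $t$ and $\pi$. Their start and end maps are again smooth, because $\rho$ and $\pi|_{\ci^\circ}$ are. Put $r(R)=\dim\overline{(s,t)(R)}-y$.

Only countably many $R$ arise. So for very general $x$ and every $R$, the fiber $s^{-1}(x)$ is nonempty, and each of its components $R_x$ has $\dim\overline{t(R_x)}=r(R)$. The fibers of $\rho$ are irreducible. Hence the components of the fibers over $x$ of the extensions of $R$ are the varieties $D\times_B\ci^\circ$, where $D$ is a component of some $R_x\times_{Y'}\ci^\circ$. Such a $D$ dominates $R_x$, and in the last step of a chain we may take $p'=p$. Therefore
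\begin{equation}\label{grow}
\overline{t(R_x)}\subset\overline{t(D\times_B\ci^\circ)}.
\end{equation}
In particular extension never lowers $r(R)$, and $x\in\overline{t(R_x)}$.

Starting in length zero, pass to an extension as long as there is one that raises $r(R)$. We stop at some $R$, of length at most $r:=r(R)$, for which \eqref{grow} is always an equality. Set $G=\overline{t(R_x)}$.

Every component of $\pi^{-1}(G)\cap\ci^\circ$ dominates $G$, by smoothness, and so is dominated by one of the varieties $D$. Equality in \eqref{grow} proves (1) for a general point $p$ of this component. The condition is closed, so (1) holds for all $p$.

By (1), a chain that starts in $G$ ends in $G$. Since $x\in G$, a very general point $z$ of $G$ is very general in $Y'$. The ends of the chains of $R$ starting at $z$ thus fill an $r$-dimensional subset of $G$, which proves (2). The ends of the chains of length one starting at $z$ fill a subset of $G$ of dimension $\dim\Sigma_B-y$, which gives the bound on $r$.
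\end{proof}

\begin{proof}[Proof of Proposition \ref{chainprop}]
Let $B_G\subset B$ be the reduced closed set of those $b$ with $\pi(\rho^{-1}(b))\subset G$, and let $\ci_G=\rho^{-1}(B_G)$. The schemes $\ci_G\cap\ci^\circ$ and $\pi^{-1}(G)\cap\ci^\circ$ are reduced, and by Lemma \ref{stable}(1) they coincide. So this scheme is smooth over both $B_G$ and $G$.

Let $p,p'\in\ci^\circ$ lie over the same $b\in B$, and suppose $\pi(p)$ is a smooth point of $G$. It follows that $b$ is a smooth point of $B_G$ and $\pi(p')$ is a smooth point of $G$. Let $0\neq\sigma\in H^0(G,L^k)$, and let $\mu$ be the order of vanishing of $\pi^*\sigma$ on $\ci_G$ along the fiber $\Gamma=\rho^{-1}(b)$. The leading term of $\pi^*\sigma$ is a nonzero section of $\pi^*L^k|_\Gamma\otimes S^\mu T_b^*B_G$, so it vanishes at $p$ to order at most $kL\cdot\Gamma$. Smooth pull-back preserves orders of vanishing. Hence
$$\ord_{\pi(p)}\sigma\leq\mu+kL\cdot\Gamma\leq\ord_{\pi(p')}\sigma+kL\cdot\Gamma.$$

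Fix a very general $z\in G$. By Lemma \ref{stable}(2), a chain of length at most $r$ leads from $z$ to a point where $\sigma$ does not vanish. So $\ord_z\sigma\leq rkL\cdot\Gamma$ for every nonzero $\sigma$, and
$$h^0(G,L^k)\leq\binom{rkL\cdot\Gamma+r}{r}.$$
As $L$ is nef, $h^0(G,L^k)=(L^r\cdot G)k^r/r!+O(k^{r-1})$ by \cite[Corollary 1.4.41]{La}. Now let $k\to\infty$.
\end{proof}

Let $\alpha$ be a positive integer with $\alpha\geq A\cdot\Gamma$, and take $L=\delta A+\alpha H$. Every term in the expansion of $L^r\cdot G$ is nonnegative, and $L\cdot\Gamma\leq2\alpha\delta$. Therefore
\begin{equation}\label{mixed}
A^j\cdot H^{r-j}\cdot G\leq(2r)^r\alpha^j\delta^{r-j}\qquad(0\leq j\leq r).
\end{equation}
Note also that $\deg G\geq1$, since $\nu$ is an isomorphism near $x$.

\section{Proofs of the upper bounds}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that one of the two conclusions fails. The curves of degree at most $\delta$ on $X$ fall into finitely many families, so we may choose $B$ with $\dim\Sigma_B=\dim\Sigma_\delta(X)$. Decreasing $\delta$, we assume its members have degree $\delta$. Let $c=m-y$, and let $G$ be as in Proposition \ref{chainprop}.

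If $\dim\Sigma_B\geq n$, then $r\geq c+e$. If $\dim\Sigma_B\geq m+1$, then $r\geq c+1$. So Proposition \ref{codimprop} applies to $G$. By Lemma \ref{adjunction}(1) we may take $\alpha=n\delta^2$ in \eqref{mixed}, whence
$$\lambda(G)\leq A\cdot H^{r-1}\cdot G\leq C_n\delta^{r+1}\leq C_n\delta^{m+1}.$$
Thus $d\leq C_n\delta^{e(m+1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exponent}(1)]
Keep the same notation. We have $c+1\leq r\leq n-1-c$, so $c\leq\lfloor n/2\rfloor-1$. By Proposition \ref{hypprop} and Lemma \ref{adjunction}(2),
$$d-1\leq\lambda(G)\leq\deg G+y-2,$$
so $\deg G\geq d-n$. Put $j=r-c\geq1$ and $\alpha=2g+n\delta$, which is allowed by Lemma \ref{adjunction}(1). Proposition \ref{hypprop} and \eqref{mixed} give
$$(d-1)^j(d-n)\leq A^j\cdot H^c\cdot G\leq(2n)^n\alpha^j\delta^c.$$
So either $d-1\leq\alpha$ or $(d-1)(d-n)\leq(2n)^n\alpha\delta^c$. Each alternative implies the assertion.
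\end{proof}

This proof uses the smoothness of $X$ only along $\nu(G)$. On an arbitrary hypersurface that violates the bound, it therefore finds a singular point on $\nu(G)$, which plays the role of the cone of lines in \cite[Conjecture 1.1]{LT}.

\begin{proof}[Proof of Theorem \ref{fermat}]
Two general points of a member of $B$ lie on a general linear section of dimension one, which is a curve of degree $\delta$. So $\Sigma_B\subset\Sigma_\delta(X)$ and $\dim\Sigma_B\leq m$. Let $y=\dim X_B$ and let $x\in X_B$ be general. A component $B_x$ of the set of members through $x$ has dimension $\dim B+k-y$. It sweeps out a variety $Z$, of dimension $r$ say, contained in the fiber of $\Sigma_B$ over $x$. Hence
$$k\leq r\leq\min\{y,m-y\}.$$
In particular $2k\leq2r\leq m$. If $r=k$, then $B_x$ is a point and $\dim B=y-k\leq m-2k$. This settles the case $2k\geq m-1$.

Let $2k\leq m-2$. We claim that for some $l$ with $k<l\leq m/2$ there is a $PGL_{l+1}$-invariant family $B'$ on $\BP^l$, whose members have degree $\delta$ and are birational to members of $B$, such that
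\begin{equation}\label{compare}
\dim B\leq\dim B'+m-2l.
\end{equation}
If $r=k$, take $l=k+1$ and let $B'$ consist of the translates of a general projection of one member of $B$. These hypersurfaces pass through any two points, so $\dim B'\geq2$ and \eqref{compare} holds.

If $r>k$, take $l=r$. A general linear projection $Z\to\BP^r$ is finite, and it is birational onto its image on a general member of $B_x$. The images of these members form a family of dimension $\dim B_x$ through a fixed point. Let $B'$ consist of their translates. Counting the members of $B'$ through a point gives
$$\dim B'+k-r\geq\dim B+k-y,$$
and \eqref{compare} follows from $y\leq m-r$.

The Fermat hypersurface $z_0^d+\cdots+z_{m+1}^d=0$ contains a $\BP^{l-1}$ in the span of the first $2l$ coordinates. It also contains the joins of this $\BP^{l-1}$ with the points of the $(m-2l)$-dimensional Fermat hypersurface in the other coordinates. Two of these $l$-planes meet only in the $\BP^{l-1}$, and a general member of $B'$ does not lie in a given hyperplane. Placing $B'$ in each $l$-plane, we obtain a family of dimension $\dim B'+m-2l$.
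\end{proof}

\section{Trinomial linear sections}\label{examples}

In this section we prove Theorem \ref{exponent}(2). Write $n=4k+j$ and $d=\tau^k$. The monomial
$$M_i(z_0,\dots,z_i)=z_0\prod_{l=1}^iz_l^{\tau^l-\tau^{l-1}}$$
has degree $\tau^i$, yet a substitution with small exponents makes it a coordinate. Namely, put $t_{i+1}=1$ and define an automorphism $\phi_i$ of $(\BC^*)^{i+1}$ by
$$z_0=t_0t_1^{1-\tau},\qquad z_l=t_lt_{l+1}^{-\tau}\quad(1\leq l\leq i).$$
Then $M_i\circ\phi_i=t_0$.

Let $Y\subset\BP^{2k+j+1}$ be the zero set of
$$P_0=x_0^d+\cdots+x_j^d+M_{k-1}(u_0,\dots,u_{k-1})^\tau+M_k(v_0,\dots,v_k).$$
Where $dP_0$ vanishes, all $x_i$ vanish, and Euler's identity in $u$ and in $v$ gives $M_{k-1}(u)=M_k(v)=0$. This locus therefore has dimension at most $2k-2$. Introduce $2k-1$ further variables $w_i$, and let $X\subset\BP^n$ be defined by
$$P=P_0+w_1P_1+\cdots+w_{2k-1}P_{2k-1},$$
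where the $P_i$ are general forms of degree $d-1$ in all the variables. By Bertini's theorem $X$ is smooth away from $Y=X\cap\{w=0\}$. Along $Y$ we have $dP=dP_0+\sum P_i\,dw_i$, and $2k-1$ general forms have no common zero on a set of dimension $2k-2$. So $X$ is smooth.

Set $x_0=1$, fix general values of $x_1,\dots,x_j$, and put $a=\sum x_i^d$. The formulas
$$u=\phi_{k-1}(s_0,\dots,s_{k-1}),\qquad v=\phi_k(-a-s_0^\tau,t_1,\dots,t_k)$$
map $\BC^{2k}$ birationally onto the corresponding slice of $Y$. After multiplication by $(s_1\cdots s_{k-1}t_1\cdots t_k)^\tau$, all homogeneous coordinates become polynomials of degree at most $(2k-1)\tau+1$. The images of lines are thus rational curves of degree at most $2k\tau$, and they join two general points of the slice. As $x_1,\dots,x_j$ vary, these pairs of points fill a set of dimension $4k+j=n$. \qed

\section{Lines in arbitrary codimension}\label{lines}

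For lines one can dispense with the assumption on the degree, at the price of a weaker dimension bound when $c,e\geq2$. Recall that the expected dimension of $\mathbb F(X)$ at $\ell$ is $-K_X\cdot\ell+m-3$. The case $e=1$ of the following is the main estimate of \cite{Yu}.

\begin{theorem}\label{linethm}
Let $X^m\subset\BP^n$ be a smooth variety of codimension $e\geq1$. Let $B$ be a family of lines $\ell$ on $X$, and let $c$ be the codimension of $X_B$ in $X$. Then
$$\dim B\leq\max\{-K_X\cdot\ell+m-3-2c,\ \ m-2+c(e-1)\}.$$
\end{theorem}

We use the notation of \S\ref{codim} with $Y=X_B$.

\begin{lemma}\label{notbig}
Let $U'$ be a smooth projective variety of dimension greater than $ce$, with a morphism to $Y'$. Then the pull-back $L$ of $\det V\otimes\det Q^*$ to $U'$ is not big.
\end{lemma}

\begin{proof}
A Hermitian form on $W$ induces metrics on all our bundles, and an orthogonal splitting $W=T\oplus K\oplus V$ at each point. Up to a common positive factor, the curvatures of $\det Q$ and $\det V$ in a direction $v$ are the squared norms of the derivatives of the two Gauss maps. These derivatives lie in $\Hom(T,K\oplus V)$ and $\Hom(T\oplus K,V)$, and they have the same component in $\Hom(T,V)$. The component in $\Hom(K,V)$ is linear in $v$, so at every point it vanishes for some $v\neq0$. Hence the curvature of $L$ is nowhere positive definite.

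If $L$ were big, some $L^k\otimes M^{-1}$ would have a nonzero section $\sigma$, where $M$ is ample and carries a metric of positive curvature. At a maximum of $\log|\sigma|^2$ the curvature of $L^k\otimes M^{-1}$ is semipositive, so that of $L$ would be positive definite there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linethm}]
The strict transform of a general $\ell\in B$ is a free rational curve in $Y'$, so $\dim B\leq-K_{Y'}\cdot\ell+y-3$. By Lemma \ref{adjunction}, $A\cdot\ell\leq2y-2-\dim B$. Also $c_1(V)\cdot\ell=K_X\cdot\ell+m+1$. It thus suffices to prove $c_1(V)\cdot\ell\leq A\cdot\ell$ when $\dim B>m-2+c(e-1)$.

We compare $A$ with $H$ on a cone, as in \cite[\S4]{Yu}. Let $x\in Y$ be general. Let $U$ be the universal line over a smooth projective model of a component of the set of members of $B$ through $x$. Then $H$ is big on $U$, and $\dim U=\dim B+2-y>ce$. A line bundle on $U$ that is trivial on the section $U_0$ contracted to $x$ is a multiple of $H$. In particular $c_1(V)=(c_1(V)\cdot\ell)H$ on $U$.

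Let $\mu\colon U'\to U$ resolve the rational map $U\dashrightarrow Y'$, and be an isomorphism wherever that map is defined. This includes $U_0$ and a general fiber. A general divisor $D\in|A|$ on $U'$ misses $U_0$ and has no exceptional component. Hence $\mu_*D\sim(A\cdot\ell)H$, and
$$(A\cdot\ell)H-A\sim\mu^*\mu_*D-D$$
is effective. If $c_1(V)\cdot\ell>A\cdot\ell$, then $c_1(V)-A$ is big on $U'$, contrary to Lemma \ref{notbig}.
\end{proof}

\end{document}
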